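\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{The multi-cut global parametrix from one positive operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the model Riemann--Hilbert problem for orthogonal
polynomials on several intervals is solvable for all real phases, with bounds
uniform in the phases. An elementary scalar factor turns the phases into a
positive weight $\rho$. The problem then becomes one linear equation with
operator $\rho+H\rho H$, where $H$ is the self-adjoint finite Hilbert
transform. This operator is positive definite and hence invertible. The proof
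uses no Riemann surface, theta function, period map or Fredholm theory. The
formula of Kuijlaars and Mo and their bijection theorem follow as corollaries.
\end{abstract}

\section{Introduction}

Fix $a_1<b_1<\dots<a_N<b_N$ and real numbers $\beta_1,\dots,\beta_{N-1}$. In
the application to orthogonal polynomials of degree $n$ one has
$\beta_k=n\alpha_k$. Put $E=\bigcup_{k=1}^N[a_k,b_k]$, and let $\delta(z)$ be
the distance from $z$ to the set of the $2N$ endpoints. We use the conventions
$\beta_0=\beta_N=0$, $a_0=b_0=-\infty$, $a_{N+1}=b_{N+1}=+\infty$ and
$\sigma_3=\operatorname{diag}(1,-1)$. Define
\[
J=\begin{cases}
S:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
 &\text{on the \emph{bands} }(a_k,b_k),\quad 1\le k\le N,\\[10pt]
e^{-2\pi i\beta_k\sigma_3}
 &\text{on the \emph{gaps} }(b_k,a_{k+1}),\quad 0\le k\le N.
\end{cases}
\]
The \emph{model problem} \cite[Definition 1.1]{KM} asks for a $2\times2$
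matrix function $M$ such that
\begin{itemize}
\item[(a)] $M$ is analytic in $\C\setminus[a_1,b_N]$;
\item[(b)] on the bands and gaps, $M$ has continuous boundary values $M_\pm$
from above and below, and $M_+=M_-J$;
\item[(c)] $M(z)=I+O(1/z)$ as $z\to\infty$;
\item[(d)] $M(z)=O(\delta(z)^{-1/4})$ near the endpoints.
\end{itemize}

\begin{theorem}\label{main}
For every $\beta\in\R^{N-1}$ the model problem has exactly one solution. It
satisfies $\det M=1$ and
\begin{equation}\label{bound}
\|M(z)^{\pm1}\|\le C\bigl(1+\delta(z)^{-1/4}\bigr),
\qquad z\in\C\setminus[a_1,b_N],
\end{equation}
where $C$ depends only on $E$.
\end{theorem}

\subsection*{Known proofs}

Unique solvability and uniform boundedness are known. We are aware of four
routes to existence.
\begin{enumerate}
\item Deift, Its and Zhou \cite{DIZ} and Deift, Kriecherbauer, McLaughlin,
Venakides and Zhou \cite{DKMVZ} write $M$ in hyperelliptic theta functions.
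One has to locate the zeros of the theta functions in the denominators.
\item Kuijlaars and Mo \cite{KM} exponentiate Abelian integrals of the third
kind. They have to invert a nonlinear period map between two tori, which they
do using non-special divisors and Brouwer's invariance of domain.
\item Lahiry \cite{La} treats the more general problem in which the gaps carry
unitary matrices. He obtains the rows of $M$ as sections of a vector bundle
on the hyperelliptic curve, using a vanishing theorem for such sections.
\item In the same paper Lahiry gives a second proof, by the method associated
with Zhou \cite{Zh}. He proves a vanishing lemma, and shows separately that
the associated singular integral operator is Fredholm of index zero.
\end{enumerate}
The familiar sufficient condition $J+J^*>0$ for solvability does not apply,
since $S+S^*=0$.

\subsection*{What is new}

The contribution of this note is the proof in Section~\ref{proof}. It reduces
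the model problem to the single equation \eqref{key}, whose operator is
positive definite by inspection. This one inequality replaces the study of
theta zeros, the inversion of the period map, the bundle theory, and both
halves of the Fredholm argument. It also gives the solution as a geometric
series. Finally, it gives the uniform bound \eqref{bound}, up to the
endpoints, with no need to study how $M$ varies with $\beta$. Beyond basic
complex analysis, the proof uses only the two textbook facts (A) and (B)
below. It covers the problem of \cite{KM} in full, but not the matrix phases
of \cite{La}.

Kuijlaars and Mo state their main theorem as a formula for $M$.
Section~\ref{formula} deduces that formula, and the bijectivity of their
period map, from Theorem~\ref{main}. That section is not needed for
Theorem~\ref{main}, and no result of \cite{KM} is used anywhere.

The ingredients have predecessors. Trading weights for phases is familiar
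from Szeg\H{o}--Widom theory \cite{Wi}. In steepest descent analysis one
usually removes a weight on the bands at the price of phases in the gaps (see
e.g.\ \cite[\S2.3]{Tr}); we go in the opposite direction. For the first row,
\eqref{key} is the Euler--Lagrange equation of Widom's extremal problem
\cite{Wi}: minimize $\int_E(|F_+|^2+|F_-|^2)\rho\,dx$ subject to
$F(\infty)=1$. The relation between $F$ and $G$ below is Garabedian's duality
\cite{Ga}. Symmetry or positivity of Cauchy-type operators was used to solve
integral equations by Kerzman and Stein \cite{KS}, and for soliton gas
Riemann--Hilbert problems in \cite{GGJM,YGJ}. Dividing by a local solution to
read off endpoint behaviour is standard. We have not found the present
argument for the model problem in the literature.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{Two textbook facts}

\noindent\textbf{(A) Plemelj's formula in $L^2$.}
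\emph{For $u\in L^2(E)$, extended by zero to $\R$, let
\[
\mathcal Cu(z)=\frac1{\pi i}\int_E\frac{u(t)}{t-z}\,dt,\qquad z\notin E.
\]
As $y\downarrow0$, the functions $\mathcal Cu(\cdot\pm iy)$ converge in
$L^2(\R)$. On $E$ the limits are $Hu\pm u$, where $H$ is a self-adjoint
operator on $L^2(E)$ with $\|H\|\le1$.}

This is Plancherel's theorem. The Fourier transform of
$\mathcal Cu(\cdot\pm iy)$ is $(\sgn\xi\pm1)e^{-y|\xi|}\hat u(\xi)$, and $H$
is the Fourier multiplier $\sgn\xi$ followed by restriction to $E$.

\medskip
\noindent\textbf{(B) Morera's theorem in $L^1$.}
\emph{Let $R$ be analytic in $\C\setminus\R$ and let $U\subset\R$ be an open
interval. If $R(\cdot+iy)$ and $R(\cdot-iy)$ have the same limit in
$L^1_{\rm loc}(U)$ as $y\downarrow0$, then $R$ extends analytically across
$U$.}

Indeed, $R$ is locally integrable near $U$. In Green's formula on
$\{|\im z|>y\}$ the two boundary terms cancel as $y\downarrow0$. So
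$\bar\partial R=0$ weakly near $U$, and Weyl's lemma applies.

\medskip
Since $J$ depends only on the $\beta_k$ modulo $1$, we assume
$0\le\beta_k<1$. The constants $C$ and $K$ below depend only on $E$.

\subsection*{Step 1. Replace the phases by a positive weight}

Let $\mu=(\beta_k-\beta_{k-1})/(b_k-a_k)$ on the $k$th band and $\mu=0$ off
$E$. With the principal logarithm, put
\[
D(z)=\exp\int_E\mu(t)\log(z-t)\,dt,\qquad z\in\C\setminus\R .
\]
The exponent is continuous up to $\R$ from either side. It is $O(1/z)$ at
infinity, because $\int\mu=0$. So it is bounded, and since it is linear in
$\beta$, we have $K^{-1}\le|D|^2\le K$. Its boundary values are
\[
\int_E\mu(t)\log|x-t|\,dt\ \pm\ \pi i\int_x^\infty\mu(t)\,dt ,
\]
and the last integral equals $-\beta_k$ on the $k$th gap. Hence
\[
D_+=e^{-2\pi i\beta_k}D_-\ \text{ on the $k$th gap},\qquad
\rho:=D_+D_-=|D_+|^2\in[K^{-1},K]\ \text{ on }E .
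\]

\subsection*{Step 2. Solve a positive definite equation}

Let $(p,q)=(1,0)$ for the first row of $M$ and $(p,q)=(0,1)$ for the second.
We seek the row in the form
\begin{equation}\label{row}
(DF,\ G/D),\qquad F=p+\mathcal Cu,\quad G=q+\mathcal Cv,\qquad u,v\in L^2(E).
\end{equation}
Condition (c) and the jumps on the gaps then hold automatically. The jump on
the bands reads $G_+=\rho F_-$ and $G_-=-\rho F_+$. By (A), the difference and
the sum of these two equations are
\[
v=\rho\,(p+Hu),\qquad q+Hv=-\rho u .
\]
Take the first as the definition of $v$. The second becomes
\begin{equation}\label{key}
\boxed{\ (\rho+H\rho H)\,u=-q-H(p\rho).\ }
\end{equation}
The operator $T=\rho+H\rho H$ on $L^2(E)$ is self-adjoint, and
\[
\langle Tu,u\rangle=\int_E\bigl(|u|^2+|Hu|^2\bigr)\rho\,dx .
\]
Thus $K^{-1}\le T\le2K$. So $T$ is invertible, with
$T^{-1}=\frac1{2K}\sum_{j\ge0}\bigl(1-\frac T{2K}\bigr)^j$ and
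$\|T^{-1}\|\le K$. This solves \eqref{key}, with $\|u\|_2,\|v\|_2\le C$.

We now have a matrix $M$, analytic in $\C\setminus\R$, that satisfies (c) and
has boundary values in $L^2_{\rm loc}(\R)$ with $M_+=M_-J$ almost everywhere.
The Cauchy--Schwarz inequality applied to \eqref{row} gives
\begin{equation}\label{crude}
\|M(z)\|\le C\bigl(1+\operatorname{dist}(z,E)^{-1/2}\bigr).
\end{equation}

\subsection*{Step 3. Read off the boundary behaviour}

Let $\gamma(z)=\prod_{j=1}^N\bigl(\frac{z-b_j}{z-a_j}\bigr)^{1/4}$, with
principal roots. It is analytic off $E$, and $\gamma_+=i\gamma_-$ on the
bands. For $0\le k\le N$ put
\[
L_k(z)=\gamma(z)^{\sigma_3}\begin{pmatrix}1&-i\\1&i\end{pmatrix}
e^{\mp\pi i\beta_k\sigma_3},\qquad \pm\im z>0 .
\]
This matrix has the jump $J$ on the $k$th gap. It also has the jump $J$ on the
bands, because $(1,\mp i)S=\pm i\,(1,\mp i)$ and
$Se^{-t\sigma_3}=e^{t\sigma_3}S$. Moreover
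\begin{equation}\label{L}
\|L_k(z)^{\pm1}\|\le C\bigl(1+\delta(z)^{-1/4}\bigr).
\end{equation}
Since $\delta(x\pm iy)\ge\delta(x)$, dominated convergence shows that
$L_k^{-1}$ attains its boundary values in $L^2_{\rm loc}$. Therefore
$R_k=ML_k^{-1}$ attains its boundary values in $L^1_{\rm loc}$, and they agree
almost everywhere on $U_k=(a_k,b_{k+1})$. By (B),
\begin{equation}\label{local}
M=R_kL_k\quad\text{with $R_k$ analytic in }(\C\setminus\R)\cup U_k .
\end{equation}
The intervals $U_0,\dots,U_N$ cover $\R$, so \eqref{local} gives (a), (b) and
(d). This proves existence.

\subsection*{Step 4. Uniqueness and the uniform bound}

Uniqueness follows from the usual Liouville argument. The function $\det M$
has no jumps, is $O(\delta^{-1/2})$ at the endpoints and tends to $1$ at
infinity. So $\det M=1$. If a row vector $m$ satisfies (a), (b), (d) and has a
limit at infinity, then $mM^{-1}$ is entire and bounded for the same reasons.
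Hence
\begin{equation}\label{unique}
m=m(\infty)M ,
\end{equation}
and in particular $M$ is unique.

By \eqref{crude} and \eqref{L}, $\|R_k(z)\|\le C(1+|\im z|^{-3/4})$. The right
side is integrable over any circle centred on $\R$. Given $x\in E$, choose $k$
and a closed disc centred at $x$ whose real diameter lies in $U_k$. Cauchy's
formula bounds $R_k$ on the concentric open disc of half the radius,
independently of $\beta$. Finitely many of these smaller discs cover $E$. The
bound \eqref{bound} for $M$ follows from \eqref{L} and \eqref{local} inside
them, and from \eqref{crude} outside them. As $\det M=1$, the entries of
$M^{-1}$ are those of $M$ up to order and sign. This proves
Theorem~\ref{main}. \qed

\section{The formula of Kuijlaars and Mo}\label{formula}

We first recall the objects in terms of which \cite{KM} state their results.
Let $X$ be the compact Riemann surface of $w^2=\prod_{k=1}^N(z-a_k)(z-b_k)$,
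with $w\sim z^N$ on the first sheet. Write $z^{(j)}$ and $\infty_j$ for the
points over $z$ and $\infty$ on sheet $j$. For $1\le k\le N-1$:
\begin{itemize}
\item $\Gamma_k\subset X$ is the oval over $[b_k,a_{k+1}]$;
\item the cycle $A_k$ runs from band $k$ to band $k+1$ along an arc $\tau_k$
in the upper half-plane of sheet 1, and returns along the mirror image of
$\tau_k$ on sheet 2;
\item the cycle $B_k$ encircles $[a_1,b_k]$ counterclockwise on sheet 1.
\end{itemize}
Fix $\nu\in\{1,2\}$. For $P\in\Gamma_1\times\dots\times\Gamma_{N-1}$, let
$\omega_P$ be the unique meromorphic differential with zero $A$-periods whose
only poles are simple, with residue $-\frac12$ at each branch point and
residue $1$ at $P_1,\dots,P_{N-1}$ and $\infty_{3-\nu}$. Residues are added
when points coincide. With $B_k$ chosen to avoid $P_k$, put
\[
\Psi(P)=\Bigl(\frac1{2\pi i}\int_{B_k}\omega_P\Bigr)_{k=1}^{N-1}
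\pmod{\Z^{N-1}} .
\]
The following statement contains Theorems 2.6 and 3.8 and Proposition 4.3 of
\cite{KM}.

\begin{corollary}
For each $\beta\in(\R/\Z)^{N-1}$ there is exactly one $P$ with
$\Psi(P)=\beta$. For this $P$, row $\nu$ of the solution $M$ is given by
\begin{equation}\label{KMformula}
M_{\nu j}(z)=\varepsilon_{\nu j}\exp\int_{\infty_\nu}^{z^{(j)}}\omega_P,
\qquad \varepsilon_{11}=\varepsilon_{22}=1,\quad
\varepsilon_{12}=-\varepsilon_{21}=\sgn\im z .
\end{equation}
The path avoids the real axis, except that it crosses one band if $j\ne\nu$.
Away from the endpoints, the finite zeros of $M_{\nu j}$ and of its boundary
values are simple, and they are the projections of those $P_k$ that lie on
sheet $j$.
\end{corollary}

\begin{proof}
Let $(f,g)$ be row $\nu$ of the solution given by Theorem~\ref{main}.

\emph{Zeros.} The matrix $\sigma_3\overline{M(\bar z)}\sigma_3$ also solves
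the model problem, so it equals $M$. On the bands this gives
$g_+=f_-=(-1)^{\nu-1}\overline{f_+}$. Since $\det M_+=1$, it follows that
\[
|f_+|=|g_+|\ne0,\qquad (-1)^{\nu-1}f_+g_+>0\qquad\text{on the bands.}
\]
The function $Q=wfg$, with $w$ taken on sheet 1, has no jumps, is bounded at
the endpoints and is $O(z^{N-1})$ at infinity. So it is a polynomial of degree
at most $N-1$. On band $k$ we have $w_+=i(-1)^{N-k}|w_+|$. Thus $Q/i$ is real
and has opposite signs on consecutive bands. Hence $Q$ has degree $N-1$, with
one simple zero $x_k$ in each $[b_k,a_{k+1}]$ and no other zeros. If $x_k$ is
an endpoint, let $P_k$ be that branch point. Otherwise exactly one of $f,g$
vanishes at $x_k$, and we let $P_k$ be $x_k^{(1)}$ or $x_k^{(2)}$ accordingly.

\emph{The differential.} Let $\omega=df/f$ on sheet 1 and $\omega=dg/g$ on
sheet 2. The meromorphic function $\kappa=\prod_j(z-b_j)/w$ equals $\gamma^2$
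on sheet 1 and $-\gamma^2$ on sheet 2. If $(r,s)$ is row $\nu$ of $R_k$, then
\eqref{local} gives $\omega=d\log(r\kappa+s)-\frac12\,d\log\kappa$ on both
sheets. Also $f$ and $g$ are analytic at infinity. So $\omega$ is meromorphic
on $X$, with only simple poles.

We read off the residues from $fg=Q/w$. At a branch point $e$, twice the
residue is the order of $Q/w$ on $X$. This order is $1$ if $e$ is some $x_k$,
and $-1$ otherwise. The remaining poles come from the zeros of $f$ and $g$.
They are the remaining $P_k$ and $\infty_{3-\nu}$, each with residue $1$. Thus
$\omega$ has the poles and residues of $\omega_P$.

\emph{Periods.} By the symmetry of $M$,
\[
\int_{A_k}\omega=\int_{\tau_k}\frac{df}f-\overline{\int_{\tau_k}\frac{dg}g}.
\]
The real part vanishes because $|f_+|=|g_+|$ at both ends of $\tau_k$. The
imaginary part is the change of $\arg(fg)=\arg Q-\arg w$ along $\tau_k$. This
also vanishes: the arc passes over one zero of $Q$ and two endpoints, so both
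arguments change by $-\pi$. Hence $\omega=\omega_P$. If $B_k$ crosses the
$k$th gap at $x\ne x_k$, then
\[
\exp\int_{B_k}\omega=\frac{f_-(x)}{f_+(x)}=e^{2\pi i\beta_k},
\]
so $\Psi(P)=\beta$. Integrating $\omega$ from $\infty_\nu$, where
$M_{\nu\nu}=1$, gives \eqref{KMformula}. The signs come from the relations
$g_+=f_-$ and $f_+=-g_-$ on the bands.

\emph{Uniqueness of $P$.} Suppose that also $\Psi(P')=\beta$. Then
$\omega_{P'}-\omega_P$ has integer residues and periods in $2\pi i\Z$. So
$h=\exp\int_{\infty_\nu}(\omega_{P'}-\omega_P)$ is meromorphic on $X$, with
divisor $\sum P'_k-\sum P_k$ and $h(\infty_\nu)=1$. The row
\[
\bigl(f(z)h(z^{(1)}),\ g(z)h(z^{(2)})\bigr)
\]
satisfies (a) and (b), because the zeros of $f$ and $g$ cancel the poles of
$h$. It also satisfies (d): if $P_k$ is a branch point $e$, then $\omega$ has
residue $\frac12$ there, so $f,g=O(|z-e|^{1/4})$, while
$h=O(|z-e|^{-1/2})$. This row has the same limit at infinity as $(f,g)$. By
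\eqref{unique}, $h=1$, and so $P'=P$.
\end{proof}

\end{document}
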